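\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}\newcommand{\Cc}{\mathcal C}\newcommand{\Mm}{\mathcal M}
\newcommand{\hp}{\mathrm{h_{pol}}}\newcommand{\hw}{\mathrm{h^*_{pol}}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}\newcommand{\vt}{\vartheta}
\newcommand{\La}{\Lambda}\newcommand{\ze}{\zeta}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}
\title[Polynomial entropies of integrable systems]{Polynomial entropies for nondegenerate integrable systems in every dimension}
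\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the polynomial entropy and the weak polynomial entropy of a smooth integrable flow on a compact regular energy level, in any number of degrees of freedom, when the singularities are nondegenerate and non-splitting. No dynamical assumption is made. Both entropies are integers, given by rank formulas. In two degrees of freedom we determine them for all Bott systems. In three degrees of freedom we show that, if splitting is allowed, the polynomial entropy can be any real number $\sigma\ge3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Hamiltonian $H$ on a symplectic manifold $(M,\Omega)$ of dimension $2n$ is \emph{Liouville integrable} when it is the first component of a map $F:M\to\R^n$ whose components Poisson commute and are independent on a dense open set. All data in this paper are $C^\infty$. We study the flow $\phi_H$ on a compact connected component $\E$ of a regular level of $H$.

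When the singularities of $F$ are nondegenerate, the topological entropy is zero (Paternain \cite{P}). To distinguish such flows, Marco \cite{M1,M2} introduced the polynomial entropy $\hp$ and its weak version $\hw\le\hp$. He computed them for action-angle systems and for Morse Hamiltonians on surfaces, and proved $\hw\le n$ for his class of decomposable systems. For $n=2$, Labrousse and Marco \cite{LM} proved that $\hw\in\{0,1\}$ and $\hp\in\{0,1,2\}$ if the second integral is a Bott function on $\E$ and its critical circles are elliptic or hyperbolic trajectories (dynamical coherence). Their proof treats figure-eight levels and simple polycycles.

We ask whether this integrality holds for all nondegenerate integrable systems. The answer is yes under Zung's non-splitting condition, and no in general.

\begin{itemize}
\item For nondegenerate non-splitting systems and any $n$, $\hw$ is the maximal rank of the frequency map (Section 4), and
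\[
\hp(\phi_H)=\max\,\big(2k+\rk d\Mm\big)\in\{0,1,\dots,2n-2\}
\]
(Section 5). The maximum is taken over families of normally hyperbolic invariant tori, Liouville tori included. Here $k$ is the number of hyperbolic and focus-focus blocks, and $\Mm$ consists of the frequencies of the tori and of certain ratios of Lyapunov exponents.
\item For $n=2$ we determine both entropies for every Bott system, with no coherence assumption and arbitrary polycycles (Section 6). The value $2$ has a second source besides hyperbolic trajectories, namely critical tori or Klein bottles on which the period varies.
\item For $n=3$, every real $\sigma\ge3$ is the polynomial entropy of a system whose singularities are all nondegenerate (Section 7).
\end{itemize}
We do not know whether $\hp$ is an integer for real-analytic systems that split.

The model of Section 2 is a quantitative counterpart of Zung's topological decomposition \cite{Z}. It uses the classical logarithmic expansion of the periods, as in \cite{V}. Ratios of exponents along a polycycle are known as conjugacy invariants from the work of Bolsinov and Fomenko \cite{BF}. The idea of producing non-integer entropy from independent transit times is due to Hauseux and Le Roux \cite{HL}, who used it for Brouwer homeomorphisms.

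\section{Non-splitting systems}

\subsection{Definition and description}
A covector $s\in T_c^*\R^n$ defines a map $\Phi^s$ of $F^{-1}(c)$: the time-one map of $G\circ F$, for any $G$ with $dG(c)=s$. Thus $\phi_H^t=\Phi^{t\,dH}$. An \emph{orbit} is an orbit of $\Phi$, a \emph{trajectory} is one of $\phi_H$, and a \emph{leaf} is a connected component of a fiber of $F$ in $\E$.

Except in Section 6, all singular points of $F$ in $\E$ are nondegenerate in the sense of Eliasson. We use two known facts.

First, a leaf is a finite union of orbits, and the closure of each of them contains a compact orbit \cite[\S3]{Z}.

Second, a compact orbit of dimension $r$ has a neighborhood with a finite covering, which we call a \emph{chart}, of the following form (\cite{E}, \cite[Theorem 2.1]{MZ}). It is symplectomorphic to a neighborhood of $\T^r\times\{0\}$ in the product of
\begin{itemize}
\item $T^*\T^r$, with coordinates $(\varphi,I)$;
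\item $k_e$ elliptic blocks $\R^2$, with $q_e$ the squared norm;
\item $k_h$ hyperbolic blocks $(x_j,y_j)\in\R^2$ and $k_f$ focus blocks $(x_j,y_j)\in\C^2$, with $q_j=x_jy_j$.
\end{itemize}
The map $F$ commutes with the \emph{model integrals} $I,q_e,q_j$. The covering group acts by translations on $\T^r$ and linearly on the blocks, preserving the model integrals, $|x_j|$ and $|y_j|$. The time-one map of $\re(aq_j)$ is $(e^ax_j,e^{-a}y_j)$. We put $k=k_h+k_f$ and call $j\in\{1,\dots,k\}$ a \emph{direction}. One has $n=r+k_e+k_h+2k_f$, and $r\ge1$ since $X_H\neq0$.

\begin{Def}\label{ns}
A leaf $L$ is \emph{non-splitting} if its compact orbits all have the same type $(k_e,k_h,k_f)$, and if there are coordinates $c$ centered at $F(L)$ with the following property. They consist of $c_e\in\R$, $c_j\in\R$ or $\C$, and $r$ regular coordinates, and in every chart, with the blocks suitably numbered, $c_e\circ F$ vanishes on $\{q_e=0\}$ and $c_j\circ F$ vanishes on $\{x_j=y_j=0\}$. The system is non-splitting if all its leaves are.
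\end{Def}

This is the condition of \cite{Z}, with the bifurcation diagram put in standard form (see \cite{KO}). Since $X_H\ne0$, we may take $H-H(\E)$ as one of the regular coordinates. The other $r-1$, denoted by $v$, parametrize the nearby leaves of $\E$ of the same type as $L$.

A \emph{chamber} at $L$ is a connected component of the union of the Liouville tori in a small saturated neighborhood of $L$ in $\E$. A compact orbit has $k$ \emph{exponents}: the nonnegative Lyapunov exponents of $\phi_H$ in its hyperbolic and focus blocks, one for each block.

\begin{Def}
Let $\Cc$ be a chamber at $L$, and let $\mathcal O_1,\dots,\mathcal O_N$ be the compact orbits in $L\cap\overline\Cc$. The pair $(L,\Cc)$ is \emph{whiskered} if $k_e=0$ and all exponents of these orbits are nonzero. Each $\mathcal O_a$ lies in a family $\mathcal O_a(v)$. Let $\omega(v)$ be the frequency vector of $\mathcal O_1(v)$, and $\Delta_a(v)$ the product of the exponents of $\mathcal O_a(v)$. The \emph{moduli map} of the pair is
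\[
\Mm(v)=\big(\omega(v),\,[\Delta_1(v):\dots:\Delta_N(v)]\big).
\]
\end{Def}
A Liouville torus gives a whiskered pair with $k=0$, and $\Mm$ is then the frequency map on $\E$.

\subsection{The dynamics in the neighborhood of a leaf}\label{model}
Fix a non-splitting leaf $L$. After multiplying $\Omega$ by a constant, we may assume that the charts of its compact orbits are disjoint and contain the polydiscs $|x_j|,|y_j|\le2$.

\step{1. Corners and open orbits.}
A \emph{corner} is the closed part of a chart where the signs of the real $x_j,y_j$ are prescribed. On a corner $F$ is a smooth function of the model integrals, with invertible differential. (Restrict $F$ to $y_j=\pm1$, and use Whitney's theorem on even functions for the elliptic blocks.) Hence the model integrals of a corner are smooth functions of $c$ on a closed orthant, and $q_j=0$ if and only if $c_j=0$. We rescale $c$ so that $|q_j|\le|c_j|$, and we fix one of these orthants, $Q$.

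We pass to polar coordinates in the elliptic blocks, that is, we blow up the submanifolds $\{c_e\circ F=0\}$. The action lifts smoothly, and from now on $\sqrt{|c_e|}$ replaces $c_e$ as a coordinate. The leaf then contains orbits of dimension $n$, which we call \emph{open}. By the implicit function theorem, two smooth sections of $F$ through the same open orbit differ by $\Phi^{\ell(c)}$ with $\ell$ smooth.

Let $\Pi_j$ be the conormal space of $\{c_j=0\}$. It is spanned by $d\re q_j$ and $d\im q_j$, for any corner. Let $V\subset T_0^*\R^n$ be spanned by the differentials of $I$, $q_e$ and $\im q_j$ in some chart. The isotropy group of an open orbit meeting this chart contains a lattice of $V$. It is contained in $V$, because its elements preserve $|x_j|$ and $|y_j|$. Since $L$ is connected, $V$ is the same for all charts. The $\Pi_j$ project to $k$ axes of $T_0^*\R^n/V\simeq\R^k$. We orient these axes and, using $(x_j,y_j)\mapsto(y_j,-x_j)$, make every $d\re q_j$ positive.

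Let $\kappa$ be a corner over $Q$ and $\upsilon\in\{0,1\}^k$. Let $\sigma_{\kappa,\upsilon}(c)$ be the section of $F$ in $\kappa$ on which $\varphi$ and the elliptic angles vanish, $y_j=\pm1$ if $\upsilon_j=0$, and $x_j=\pm1$ if $\upsilon_j=1$ (with the sign $+$ in focus blocks). Let $O(\kappa,\upsilon)$ be the open orbit of $\sigma_{\kappa,\upsilon}(0)$. We write $\mathbf e_j$ for the basis of $\Z^k$.

\begin{lem}\label{grid}
(a) For each $\upsilon$, the map $\kappa\mapsto O(\kappa,\upsilon)$ is a bijection from the corners over $Q$, modulo the covering groups, to the open orbits.

(b) There are commuting permutations $S_j$ of the open orbits such that $S_jO(\kappa,\upsilon)=O(\kappa,\upsilon+\mathbf e_j)$ whenever $\upsilon_j=0$. In that case, the covector $d\re q_j$ of $\kappa$ along $\{c_j=0\}$ depends only on $O(\kappa,\upsilon)$.
\end{lem}

\begin{proof}
(a) For an open orbit $O$, the quotient $O/V$ is an affine space over $\R^k$. The part of $O$ in the unit polydiscs of the charts is a finite union of sheets. On a sheet, exactly one of $x_j,y_j$ is nonzero for each $j$, and this defines its type $\upsilon$. The sheet projects onto a translated orthant of $O/V$, whose direction is given by $\upsilon$. By compactness, each point of $L$ is carried into a unit polydisc by some $\Phi^s$ with $s$ bounded. So these orthants cover $O/V$ up to a bounded distance, and every type occurs. Two orthants of the same type intersect, so each type occurs once. Finally, a sheet lies in exactly one corner over $Q$.

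(b) Under the flow of a positive element of $\Pi_j$, the orbit $O=O(\kappa,\upsilon)$ converges to an orbit $O'$ of critical points of $c_j\circ F$. It is an incoming branch of the cross $\{x_jy_j=0\}$ transverse to $O'$, and $O(\kappa,\upsilon+\mathbf e_j)$ is the outgoing branch reached on the side of $Q$. On $\{c_j=0\}$, $d\re q_j$ is the unique positive element of $\Pi_j$ whose vector field has transverse eigenvalues $\pm1$ at the critical points near $O'$. These descriptions involve only $O$. The $S_j$ are bijective by (a), and both $S_jS_l$ and $S_lS_j$ send $O(\kappa,0)$ to $O(\kappa,\mathbf e_j+\mathbf e_l)$.
\end{proof}

\step{2. Periods and frequencies.}
Let $p$ be a common order of the $S_j$, and fix an open orbit $O_0$. For $m\in\Z^k$, let $\kappa_m$ be the corner with $O(\kappa_m,0)=S^mO_0$, and let $\sigma_m=\sigma_{\kappa_m,0}$. We choose them $p$-periodic in $m$. Since $O(\kappa_{m-\mathbf e_l},\mathbf e_l)=O(\kappa_m,0)$, Lemma \ref{grid} shows that $d\re q_j$ in $\kappa_m$, along $\{c_j=0\}$, depends only on $m_j$. Call it $\xi_{j,m_j}$, and put $\Xi_j=\sum_{i=0}^{p-1}\xi_{j,i}$.

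Let $\eta_{k+1},\dots,\eta_n$ be the differentials of $I$, $q_e$ and $\im q_j$ in $\kappa_0$, normalized to be periods of $\sigma_0$. For a focus direction $j$, let $j'$ be the index of $d\im q_j$. For a set $A$ of directions, put $A'=\{j':j\in A\text{ focus}\}$. Terms involving $j'$ are absent when $j$ is hyperbolic. On $\{c_j=0\}$ we have
\begin{equation}\label{xi}
\xi_{j,i}=u_{j,i}\,\Xi_j+w_{j,i}\,\eta_{j'},\qquad u_{j,i}>0 .
\end{equation}
Extend $\Xi_j,u_{j,i},w_{j,i}$ so that they do not depend on $c_j$. Define $\beta_{j,i}$ and $W_{j,i}$ by
\[
\beta_{j,0}=W_{j,0}=0,\qquad \beta_{j,i+1}-\beta_{j,i}=u_{j,i},\qquad W_{j,i+1}-W_{j,i}=w_{j,i}.
\]
Then $\beta_{j,i+p}=\beta_{j,i}+1$ and $W_{j,i+p}=W_{j,i}$.

Put $T_j=-\log|c_j|$. We parametrize the small values of $F|_\E$ in $Q$ by a compact box $B$, with coordinates
\[
\tau_j=1/T_j\in[0,\tau_0],\qquad \alpha_j=\arg c_j\in[0,2\pi]\ \ (j\text{ focus}),\qquad \sqrt{|c_e|},\qquad v .
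\]
Its interior is $B^\circ$, and $B_A$ is the face $\{\tau_j=0,\ j\in A\}$. A smooth function on $B$ is \emph{tame} if, for each $j$, it differs from its value at $\tau_j=0$ by $O(e^{-T_j/2})$, together with all derivatives. Smooth functions of $c$ are tame. So are $\log(q_j/|c_j|)$, and the product of $T_j$ with a smooth function of $c$ vanishing on $\{c_j=0\}$.

In a corner, one passes from $\sigma_{\kappa,0}$ to $\sigma_{\kappa,\mathbf e_j}$ by the covector $-\re(\log q_j\,dq_j)$, where $\log q_j$ means $\log|q_j|$ in the real case. Adding such steps along a fixed path from $0$ to $m$ gives $\sigma_m=\Phi^{\ell_m}\sigma_0$, with
\begin{equation}\label{ell}
\ell_m=\sum_jT_j\big(\beta_{j,m_j}\Xi_j+W_{j,m_j}\eta_{j'}\big)+\text{tame}.
\end{equation}
In particular the straight path to $p\mathbf e_j$ gives a period $P_j=T_j\Xi_j+\gamma_j$ of $\sigma_0$, with $\gamma_j$ tame. For a focus direction $j$ we note the following property.

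\begin{itemize}
\item[$(\ast)$] On $\{\tau_j=0\}$, the only one of $dH,\Xi_l,\eta_l,\gamma_l,\beta_{l,i}$ that depends on $\alpha_j$ is $\gamma_j$. Its variation lies in $\Pi_j$. Its increment from $\alpha_j=0$ to $2\pi$ has a nonzero $\eta_{j'}$-component in the basis $(\Xi_j,\eta_{j'})$.
\end{itemize}
Indeed, each of the $p$ steps contributes $(\Delta\arg q_j)\,d\im q_j$ to this increment. At $c=0$ these are positive multiples of a single vector of $\Pi_j\cap V$, because all the $d\re q_j$ are positive.

For $B$ small, the equations
\begin{equation}\label{freq}
dH=\sum_{j\le k}\La_j(\Xi_j+\tau_j\gamma_j)+\sum_{l>k}\nu_l\eta_l,\qquad \nu_j=\tau_j\La_j\quad(j\le k)
\end{equation}
define functions $\La_j$ and $\nu=(\nu_1,\dots,\nu_n)$ that are smooth on the \emph{closed} box $B$. For $b\in B^\circ$ and $\vt\in\R^n$ put
\[
\Psi(b,\vt)=\Phi^{\sum_{j\le k}\vt_jP_j+\sum_{l>k}\vt_l\eta_l}\,\sigma_0(b).
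\]
This map is $\Z^n$-periodic in $\vt$, and $\phi_H^t\Psi(b,\vt)=\Psi(b,\vt+t\nu(b))$. Its image is dense in a chamber. The finitely many choices of $Q$ and $O_0$ give all chambers at $L$, and their closures cover a neighborhood of $L$ in $\E$.

\step{3. Walls.}
We call $\{\vt_j=\beta_{j,i}\}$ a \emph{wall}, and we set
\[
\ze_{j,i}=T_j(\vt_j-\beta_{j,i}),\qquad \psi_{j,i}=\vt_{j'}-T_jW_{j,i}\in\T .
\]
Along a trajectory, $\dot\ze_{j,i}=\La_j$ and $\dot\psi_{j,i}=\nu_{j'}$. Suppose that $\ze_{j,m_j}\ge0\ge\ze_{j,m_j+1}$ for all $j$, up to a small error. Subtracting (\ref{ell}) and using (\ref{xi}), we obtain
\begin{equation}\label{chart}
\Psi(b,\vt)=\Phi^{C_m(b,\vt)+\sum_ja_j\eta_{j'}}(\chi).
\end{equation}
Here $C_m$ is continuous on $B\times\R^n$ and independent of the $\vt_{j'}$. With $u=u_{j,m_j}$ and $w=w_{j,m_j}$, the coefficient $a_j\in\T$ is
\[
a_j=\psi_{j,m_j}-\tfrac wu\ze_{j,m_j}=\psi_{j,m_j+1}-\tfrac wu\ze_{j,m_j+1}.
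\]
The point $\chi\in\kappa_m$ is obtained from $\sigma_m(b)$ by replacing each $(x_j,y_j)$ with
\[
\pm\big(q_j|c_j|^{-1}e^{\ze_{j,m_j+1}/u},\ e^{-\ze_{j,m_j}/u}\big).
\]

\begin{lem}\label{close}
For every $\eps>0$ there is $\delta>0$ such that $\Psi(b,\vt)$ and $\Psi(\bar b,\bar\vt)$ are $\eps$-close as soon as
\begin{enumerate}
\item[(i)] $|b-\bar b|\le\delta$, and $|\vt_l-\bar\vt_l|\le\delta$ for each $l$ not of the form $j'$;
\item[(ii)] $|\tanh\ze_{j,i}-\tanh\bar\ze_{j,i}|\le\delta$ for all $j,i$;
\item[(iii)] $|\psi_{j,i}-\bar\psi_{j,i}|\le\delta$ whenever $j$ is a focus direction and $|\ze_{j,i}|\le1/\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise take a sequence of counterexamples with $\delta\to0$. After translating by $\Z^n$ and extracting, all variables converge, the $\ze_{j,i}$ in $[-\infty,\infty]$. Choose $m$ with $\lim\ze_{j,m_j}\ge0\ge\lim\ze_{j,m_j+1}$, and apply (\ref{chart}) to both sequences. If one of these two limits is finite, then $a_j$ and $(x_j,y_j)$ have the same limits along both sequences. If both are infinite, then $(x_j,y_j)\to0$. The limit point is then fixed by $\Phi^{t\eta_{j'}}$, since $\eta_{j'}\in\Pi_j$, so $a_j$ plays no role. Hence the two sequences have the same limit, a contradiction.
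\end{proof}

Let $\widehat\Cc$ be the closure of the set of all $(b,\vt,\ze,\psi)$ modulo $\Z^n$, with $\ze_{j,i}\in[-\infty,\infty]$. Then $\Psi$ extends to a continuous map from $\widehat\Cc$ onto the closure of the chamber. The equations of motion and Lemma \ref{close} extend to $\widehat\Cc$.

\step{4. Faces.}
On $B_A$ consider the map
\[
\Mm_A=\big((\nu_l)_{l\notin A\cup A'},\ (\beta_{j,i})_{j\in A,\,0\le i<p}\big).
\]

\begin{lem}\label{face}
Let $b$ be interior to $B_A$, with $\La_j(b)\neq0$ for all $j\in A$. Then the leaf over $b$ in the closure of the chamber belongs to a whiskered pair with $|A|$ directions, whose moduli map has the same rank as $\Mm_A$ at $b$.
\end{lem}

\begin{proof}
Let $b'\to b$ in (\ref{chart}), keeping $\vt_j$ strictly between the walls $m_j$ and $m_j+1$ for $j\in A$. In the limit, the variables $\vt_l$ with $l\notin A\cup A'$ parametrize a finite covering of a compact orbit, with frequencies $\nu_l(b)$. All compact orbits over $b$ in the closure of the chamber arise in this way.

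By (\ref{freq}), $dH$ equals $\sum_{j\in A}\La_j\Xi_j$ plus a combination of periods that are smooth across $B_A$. By (\ref{xi}), the exponents of the orbit are therefore $|\La_j|/u_{j,m_j}$, $j\in A$. Since $\sum_iu_{j,i}=1$, the ratios of the products $\prod_{j\in A}|\La_j|/u_{j,m_j}$ determine the $\beta_{j,i}$ smoothly, and conversely. By $(\ast)$, $\Mm_A$ does not depend on the $\alpha_j$ with $j\in A$. The remaining coordinates of $B_A$ parametrize the family of leaves.
\end{proof}

\section{Polynomial entropies}

Let $d_N(x,y)=\max_{0\le t\le N}d(\phi_H^tx,\phi_H^ty)$. Let $G_N(Y,\eps)$ be the least number of sets of $d_N$-diameter at most $\eps$ that cover $Y\subset\E$. It does not change when $Y$ is replaced by its closure. The \emph{polynomial entropy} is
\[
\hp(\phi_H)=\lim_{\eps\to0}\limsup_{N\to\infty}\frac{\log G_N(\E,\eps)}{\log N}.
\]
For the \emph{weak polynomial entropy}, one considers countable covers of $\E$ by $\eps$-balls for distances $d_{N_i}$ with all $N_i\ge N$. Let $s(\eps)$ be the infimum of the $s$ for which, for every $N$, the sum $\sum N_i^{-s}$ can be made arbitrarily small. Then $\hw=\lim_{\eps\to0}s(\eps)$. We need two elementary properties \cite{M1}.

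\begin{lem}\label{weak}
(a) If $\E=\bigcup_{i\in\mathbb N}Y_i$ and $G_N(Y_i,\eps)\le N^{a+o(1)}$ for each $i$ and $\eps$, then $\hw\le a$.

(b) If the frequency map has rank $a$ at some Liouville torus of $\E$, then $\hw\ge a$.
\end{lem}

\begin{proof}
(a) For $s>a$, cover $Y_i$ at a time $N_i$ so large that its contribution is less than $2^{-i}\delta$. (b) Take an $a$-disc of initial conditions with zero angles, on which the frequency map is an embedding. A small $d_N$-ball meets it in a set of volume $O(N^{-a})$.
\end{proof}

We also use Yomdin's quantitative Sard theorem (\cite{Y}, \cite[Chapter 9]{YC}). Let $g$ be a map from a fixed $d$-dimensional box to $\R^e$, with $\|g\|_{C^q}\le K$ and $K\ge1$. The image of the set where the singular values of $dg$ are at most $\lambda_1\ge\dots\ge\lambda_d$ can be covered by $CK^{d/q}\sum_{i=0}^d\lambda_1\cdots\lambda_i$ unit balls, with $C$ independent of $g$ and of the $\lambda_i$.

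For a matrix $J$, let $[J]\ge1$ be the largest absolute value of a minor of $J$, the empty minor included. Sorting points by the dyadic sizes of the singular values larger than $1$, and letting $q\to\infty$, gives the following.

\begin{lem}\label{sard}
If $\|g\|_{C^q}\le C_qN$ for every $q$, then the image of $\{[dg]\le W\}$ can be covered by $WN^{o(1)}$ unit balls. The $o(1)$ depends only on the $C_q$, the box and $e$.
\end{lem}

\section{The weak polynomial entropy $\hw$}

\begin{thm}\label{thmw}
For a nondegenerate non-splitting system, $\hw(\phi_H)$ is the maximal rank of the frequency map on the Liouville tori of $\E$.
\end{thm}

\begin{proof}
Call this rank $a$. Lemma \ref{weak}(b) gives $\hw\ge a$. For the converse, it suffices to consider one chamber. By continuity $\rk d\nu\le a$ on all of $B$. By Lemma \ref{sard}, $\nu(B)$ is covered by $N^{a+o(1)}$ balls of radius $1/N$.

Write $\widehat\Cc$ as a countable union of sets $Y$, on each of which there is a constant $R$ such that every direction $j$ is of one of two fixed kinds. Either $T_j\le R$; or $T_j=\infty$, every finite $\ze_{j,i}$ is at most $R$ in absolute value, and $\La_j=0$ or $|\La_j|\ge1/R$.

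Take two points of $Y$ that are $\delta'$-close in $\widehat\Cc$ and satisfy $|\nu(b)-\nu(\bar b)|\le\delta'/N$. If $\delta'$ is small in terms of $\eps$ and $R$, they satisfy the conditions of Lemma \ref{close} for $0\le t\le N$. Indeed, their variables $\vt$ and $\psi$ stay close, which settles the directions of the first kind. For the second kind, either both $\La_j$ vanish, or they have the same sign and are bounded away from $0$. In the latter case $\ze_{j,i}$ leaves any bounded interval within a bounded time. Hence $G_N(\Psi(Y),\eps)\le N^{a+o(1)}$, and Lemma \ref{weak}(a) applies.
\end{proof}

\section{The polynomial entropy $\hp$}

\begin{thm}\label{main}
For a nondegenerate non-splitting system with $n$ degrees of freedom,
\[
\hp(\phi_H)=\max_{(L,\Cc)}\big(2k+\rk d\Mm\big),
\]
where the maximum is over the whiskered pairs of $\E$, and $k$ and $d\Mm$ are taken at $L$.
\end{thm}

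For a whiskered pair, $2k+\rk d\Mm\le2k+r-1=2n-2-(r-1)-2k_f$. This gives the following extension of the criterion of \cite{LM}.

\begin{cor}
$\hp(\phi_H)\in\{0,1,\dots,2n-2\}$. The value $2n-2$ occurs if and only if $\E$ contains a hyperbolic periodic trajectory without focus blocks.
\end{cor}

\begin{rem}
(1) Let $F$ be nondegenerate and non-splitting on a closed manifold $M$. The entropy of any Hamiltonian $G\circ F$ on all of $M$ is obtained by applying Theorem \ref{main} to $G\circ F+p$ on $M\times T^*\T$.

(2) The exponents are needed in $\Mm$. Let $K(\cdot,I)$ be Morse functions on a closed surface, depending on the height $I$ of $S^2$, with constant critical values, and let $H=p+K$. The frequencies of the hyperbolic tori are constant. Yet $\hp=3$ if two saddles bounding a common chamber have a nonconstant ratio of exponents.
\end{rem}

\subsection{Sketch of proof}
Let $h$ denote the maximum in Theorem \ref{main}. The lower bound comes from tori on which each direction makes a bounded number of turns in time $N$. The upper bound must handle all intermediate regimes. These interact, because through $\gamma_j$ each turn in one direction moves all the others. We order the times $N_j=1/|\nu_j|$ needed for one turn. We then show that, between two consecutive times, the number of distinguishable trajectories grows with an exponent bounded by that of one whiskered pair.

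\subsection{Proof of $\hp\ge h$}\label{lower}
Let $(L,\Cc)$ be whiskered, and use the model of \S\ref{model} at $L$. No $\La_j$ vanishes on $B$. Fix the $\alpha_j$ and the $\vt_l$ with $l>k$. Let the parameters $(v,(T_j/N)_j,(\vt_j)_j)$ range over a small ball. At its center, $v=0$, no $\vt_j$ is on a wall, and the $T_j/N$ are positive and so small that each direction crosses more than $2p$ walls before time $N$. Since $\tau_j=O(1/N)$, the crossing times are
\[
t_{j,i}=T_j\,\frac{\beta_{j,i}(v)-\vt_j}{\La_j(v)}+O(1),
\]
with the functions evaluated at $\tau=0$. From $p+1$ consecutive leading terms one recovers smoothly $T_j/\La_j$, the $\beta_{j,i}$ and $\vt_j$. Let $g$ send the parameters to $\omega(v)$ and to the leading terms of the first $p+1$ ratios $t_{j,i}/N$, for each $j$. By Lemma \ref{face}, $g$ has rank $2k+\rk d\Mm$ at the center.

Suppose two of these trajectories stay $\eps_0$-close up to time $N$, with $\eps_0$ small and fixed. By (\ref{chart}), the distance to the critical set of $c_j\circ F$ is bounded below at the crossing times of direction $j$, and decays exponentially away from them. So their crossing times agree up to $O(1)$. Before the first crossing, both spend a time of order $N$ in the same chart, where $\dot\varphi=\omega(v)+o(1/N)$. So their frequencies agree up to $O(1/N)$. Thus their images under $g$ are $O(1/N)$-close, and $G_N(\E,\eps_0)\ge cN^{2k+\rk d\Mm}$.

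\subsection{A rank inequality}
Fix a chamber at an arbitrary leaf, and a set $D$ of directions. For $z\in B_D$ and $\mu\in\R^D$, consider the equation, with all coefficients evaluated at $z$,
\begin{equation}\label{formal}
dH-\sum_{j\in D}\mu_j\gamma_j=\sum_{j\in D}\tilde\La_j\Xi_j+\sum_{j\le k,\ j\notin D}\tilde\La_j(\Xi_j+\tau_j\gamma_j)+\sum_{l>k}\tilde\nu_l\eta_l .
\end{equation}
Put $\tilde\nu_j=\tau_j\tilde\La_j$ for the directions $j\notin D$. This defines functions $\tilde\La_j(z,\mu)$ and $\tilde\nu_l(z,\mu)$, $l\notin D$, that are smooth in $z$ and affine in $\mu$.

\begin{lem}\label{rank}
There is $\delta_0>0$ with the following property. Let $A,E\subset D$ be disjoint, and suppose that at $(z,\mu)$
\[
0<|\mu_j|\le\delta_0|\tilde\La_j|\ \ (j\in E),\qquad \mu_j=0\ \ (j\notin E),\qquad \tilde\La_j\ne0\ \ (j\in A).
\]
Then the $z$-differentials of the functions
\[
\tilde\nu_l\ \ (l\notin D\cup D'),\qquad \beta_{j,i}\ \ (j\in A),\qquad \tilde\nu_{j'}\ \ (j\in D\setminus(A\cup E)\text{ focus})
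\]
span a space of dimension at most $h-2|A|-|E|-|E'|$.
\end{lem}

\begin{proof}
By $(\ast)$, for $j\in E$ focus, changing $\alpha_j$ affects only $\tilde\La_j$, by $O(\mu_j)$, and $\tilde\nu_{j'}$, which is not constant in $\alpha_j$. The listed functions are unaffected. After doubling $\delta_0$, we may therefore assume that $\partial\tilde\nu_{j'}/\partial\alpha_j\neq0$ for all these $j$.

Regard $\tau_D=(\tau_j)_{j\in D}$ as small independent variables of either sign. The linear system $\mu_j=\tau_j\tilde\La_j(z,\mu)$, $j\in D$, has a unique solution $\mu(z,\tau_D)$, which is rational in $\tau_D$. Substituting it, we obtain the solution of (\ref{freq}) with the tame coefficients frozen at $\tau_D=0$. This frozen solution has the same Taylor series along $B_D$ as the true one.

By Lemma \ref{face} and continuity, the product of $\prod_{j\in A}\La_j$ with any minor of $d\Mm_A$ of order greater than $h-2|A|$ vanishes identically on $B_A$. The corresponding frozen product is rational in $\tau_{D\setminus A}$ and has zero Taylor series, so it vanishes too. Hence the frozen map $\Mm_A$ has rank at most $h-2|A|$ at the point given by $z$, $\tau_j=\mu_j/\tilde\La_j$ for $j\in E$, and $\tau_j=0$ for $j\in D\setminus E$.

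Restrict this map to $\{\tau_{D\setminus E}=0\}$. Near our point $(z,\mu_E)$ are coordinates there, with inverse $\tau_j=\mu_j/\tilde\La_j$. The components of the map include the $\mu_j$ with $j\in E$, the $\tilde\nu_{j'}$ with $j\in E$ focus, and the listed functions. The first group contributes $|E|$ to the rank. The second contributes $|E'|$, through the variables $\alpha_j$, on which the listed functions do not depend.
\end{proof}

\subsection{Proof of $\hp\le h$}\label{upper}
By compactness it suffices to treat one chamber. Fix $\eps$ and let $N$ be large. We write $\lesssim$ for an inequality up to a factor $N^{o(1)}$. To each $(b,\vt)\in B^\circ\times[0,1]^n$ we attach a \emph{record}, so that two points with the same record satisfy the conditions of Lemma \ref{close} for $0\le t\le N/\log N$. It then suffices to show that there are $\lesssim N^h$ records. To record a quantity \emph{to precision} $a$ means to specify it up to an error $a/\log^3N$.

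Call $j$ \emph{deep} if $T_j\ge\log^2N$, and let $D$ be the set of deep directions. A deep direction is \emph{turning} if $|\nu_j|\ge1/N$, and \emph{slow} otherwise. Put $\hat\La_j=\max(|\La_j|,1/N)$. For turning $j$ we have $\hat\La_j=T_j|\nu_j|$ and $T_j=O(N)$.

\step{Step 1: the record.} It has five parts.

(R0) The kind of each direction, and $b,\vt$ to precision $1$. For $j\notin D$, the $T_j$ and $\psi_{j,i}$ to precision $1$. For $j\in D$, $\La_j$ to precision $\hat\La_j$. For turning $j$, $\log T_j$ to precision $1$. There are $N^{o(1)}$ possibilities.

(R1) For turning $j$, $\vt_j$ to precision $1/T_j$, and a value $\mu_j$ giving $\nu_j$ to precision $1/(NT_j)$, with $|\mu_j|\ge1/N$. There are $\lesssim T_j\cdot N\hat\La_j$ possibilities for each $j$.

(R2) For slow $j$, the variable $\vt_j$ moves by $o(1)$. So at most one wall $i$ has $|\ze_{j,i}(t)|\le\log N$ at some time. We record the initial signs of the $\ze_{j,i}$. If such a wall exists, we record it, together with a multiple $t_j$ of $1/\hat\La_j$ (for the recorded value of $\hat\La_j$) at which $|\ze_{j,i}|\le2\log N$. We also record $\ze_{j,i}(t_j)$ and $\psi_{j,i}(t_j)$ to precision $1$. There are $\lesssim N\hat\La_j$ possibilities for each $j$.

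(R3) The $\nu_l$ with $l\notin D\cup D'$, to precision $1/N$. The $\beta_{j,i}$ with $j$ turning, to precision $1/T_j$. The $\nu_{j'}$ with $j$ a deep focus direction, to precision $\hat\La_j$.

(R4) For a turning focus direction $j$, let $t_{j,i}$ be the crossing times of the first $p$ walls, computed from the previous data. We record the $\psi_{j,i}(t_{j,i})$ to precision $1$, and $\nu_{j'}/\mu_j$ modulo $1$ to precision $1/(N|\mu_j|)$. There are $\lesssim N|\mu_j|$ possibilities for each $j$.

\smallskip
We check that this suffices. Condition (i) is clear. If $j$ is not deep, or is turning, the record determines $\ze_{j,i}(t)$ up to $o(1)(1+|\ze_{j,i}(t)|)$, which gives (ii). If $j$ is not deep, it also determines $\psi_{j,i}(t)$ up to $o(1)$.

If $j$ is slow and $|\ze_{j,i}(t)|\le\log N$, then $|t-t_j|\hat\La_j\le3\log N$. So $\ze_{j,i}(t)$ and $\psi_{j,i}(t)$ are determined up to $o(1)$. At other times the sign of $\ze_{j,i}$ is determined and its modulus is large.

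If $j$ is a turning focus direction, condition (iii) concerns only the times
\[
t=t_{j,i}+l/\mu_j+O(1/\hat\La_j),\qquad l\in\Z,\quad |l|=O(N|\mu_j|).
\]
At these times $\psi_{j,i}(t)=\psi_{j,i}(t_{j,i})+(t-t_{j,i})\nu_{j'}$ is determined up to $o(1)$ by (R3) and (R4).

\step{Step 2: the time scales.}
It remains to count (R3), given (R0) and (R1). Number the deep directions so that the turning ones are $1,\dots,s$, with $|\mu_1|\ge\dots\ge|\mu_s|$. Put $\mu_j=0$ for slow $j$, and
\[
N_0=1,\qquad N_j=1/|\mu_j|\quad(1\le j\le s),\qquad N_{s+1}=N .
\]
Let $\mu^{(i)}$ be obtained from $\mu$ by setting $\mu_j=0$ for $j>i$. Thus $\mu-\mu^{(i)}=O(1/N_{i+1})$. Let $z$ be the projection of $b$ to $B_D$. By tameness and (\ref{formal}),
\begin{equation}\label{approx}
\La_j(b)=\tilde\La_j(z,\mu)+O(\tfrac1N),\quad \nu_l(b)=\tilde\nu_l(z,\mu)+O(\tfrac1N),\quad \beta_{j,i}(b)=\beta_{j,i}(z)+O(\tfrac1N).
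\end{equation}
For $j\in D$, let $\pi(j)$ be the least $\pi\ge0$ such that $\tilde\La_j(z,\mu^{(i)})\ne0$ for all $i$ with $\pi\le i<\min(j,s+1)$. There are boundedly many functions $\pi$, and we count the points with a given one. If $\pi(j)>0$ then $\tilde\La_j(z,\mu^{(\pi(j)-1)})=0$. Hence, in all cases,
\begin{equation}\label{size}
\hat\La_j=O(1/N_{\pi(j)}),\qquad T_j=O(N_j/N_{\pi(j)})\quad(j\le s).
\end{equation}
For $0\le i\le s$, put $E_i=\{1,\dots,i\}$ and $A_i=\{j\in D:\pi(j)\le i<j\}$. If $j\le i$, then (\ref{approx}) gives $|\tilde\La_j(z,\mu^{(i)})|\ge(T_j/2-C)|\mu_j|$. So for large $N$, Lemma \ref{rank} applies at $(z,\mu^{(i)})$ to $A_i$ and $E_i$. Put
\[
r_i=h-2|A_i|-i-|E_i'| .
\]

\step{Step 3: minors.}
For $1\le\lambda\le N$, let $g_\lambda(z)$ be the map with components
\[
\lambda\,\tilde\nu_l(z,\mu),\qquad
\max\Big(1,\frac{\min(\lambda,N_j)}{N_{\pi(j)}}\Big)\beta_{j,i}(z),\qquad
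\min(\lambda,N_{\pi(j)})\,\tilde\nu_{j'}(z,\mu),
\]
where the indices range as in (R3). We claim that, at the points under consideration,
\begin{equation}\label{minors}
[dg_{N_{i+1}}]\le C\,(N_{i+1}/N_i)^{r_i}\,[dg_{N_i}].
\end{equation}
For $\lambda\le N_{i+1}$, replacing $\mu$ by $\mu^{(i)}$ changes $dg_\lambda$ by a bounded matrix. This changes $[dg_\lambda]$ by a bounded factor. After the replacement, passing from $\lambda=N_i$ to $N_{i+1}$ multiplies some rows by $N_{i+1}/N_i$ and leaves the others unchanged. The multiplied rows are those of the $\tilde\nu_l$, of the $\beta_{j,\cdot}$ with $j\in A_i$ turning, and of the $\tilde\nu_{j'}$ with $\pi(j)>i$. By Lemma \ref{rank}, a nonzero minor contains at most $r_i$ of them. This proves (\ref{minors}).

Since $dg_1$ is bounded, Lemma \ref{sard} shows that $g_N(z)$, to precision $1$, takes
\[
\lesssim\prod_{i=0}^s(N_{i+1}/N_i)^{r_i}
\]
values. By (\ref{approx}) and (\ref{size}), such a value determines (R3) up to $N^{o(1)}$ choices, times a factor $\lesssim1/(\hat\La_jN_{\pi(j)})$ for each deep focus direction $j$.

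\step{Step 4: conclusion.}
By (\ref{size}), these last factors, together with (R1), (R2) and (R4), contribute
\[
\lesssim\prod_{j\in D}\frac N{N_{\pi(j)}}\ \prod_{j\le s}\frac{N_j}{N_{\pi(j)}}\ \prod_{j\le s\text{ focus}}\frac N{N_j}.
\]
In these three products the ratio $N_{i+1}/N_i$ occurs, respectively, $|A_i|+i$ times, at most $|A_i|$ times, and $|E_i'|$ times. The number of records is therefore
\[
\lesssim\prod_{i=0}^s(N_{i+1}/N_i)^{\,r_i+2|A_i|+i+|E_i'|}=N^h .
\]
This proves Theorem \ref{main}. \qed

\smallskip
The argument is local: near a non-splitting leaf, it uses only the whiskered pairs of the nearby leaves.

\section{Bott systems}

Let $n=2$, and assume only that $f=F_2|_\E$ is a Bott function. Its critical manifolds are circles, tori and Klein bottles. The circles are nondegenerate orbits, but a polycycle may split on nearby energy levels, and critical surfaces are degenerate. We call a critical surface \emph{sheared} if the flow on it is not equicontinuous. The proof below shows that it is then filled with periodic trajectories whose period varies continuously and is not constant, up to a finite covering.

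\begin{thm}\label{bott}
For every Bott system,
\[
(\hw,\hp)=\begin{cases}
(0,0)&\text{if the frequency map of the Liouville tori is locally constant,}\\
(1,2)&\text{if $\E$ contains a hyperbolic periodic trajectory or a sheared surface,}\\
(1,1)&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{rem}
Sheared tori do occur. On $T^*\T\times S^2$, with Cartesian coordinates $X,Y,Z$ on the sphere, take $H=p(1+\delta X)+Z^2$ and $F_2=p$, with $\delta>0$ small. On $\{H=0\}$, the function $f=-Z^2/(1+\delta X)$ is Bott, with two extremal circles and the critical torus $\{Z=0\}$. On this torus $X$ is constant along trajectories, and the period is $1/(1+\delta X)$. So $\hp=2$ although there is no hyperbolic trajectory in $\E$. Consequently, in the arXiv version of \cite{LM}, Proposition 2.1 (critical tori lie in action-angle domains) and the ``only if'' part of Theorem 2 need an additional assumption on critical tori.
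\end{rem}

\begin{proof}[Proof of Theorem \ref{bott}]
We estimate $G_N$ near each leaf.

\step{1. Liouville tori and extremal circles.}
The model of \S\ref{model} applies with $k=0$ and $B$ an interval. So $G_N=O(N)$, and $G_N=O(1)$ if $\nu$ is constant.

\step{2. Polycycles.}
The construction of \S\ref{model} can be carried out inside $\E$, with $k=1$, $c_1=f-f(L)$, and $B$ an interval with coordinate $\tau=1/T$. No condition is needed to define the axis, since $T_0^*\R^2/V$ is a line. The $\xi_{1,i}$ need not be proportional, but (\ref{xi}) holds with constants $u_i,w_i$ if we put $1'=2$. Then (\ref{ell})--(\ref{chart}) hold as for a focus direction, with constant $\beta_i$ and $W_i$. By (\ref{chart}), two points of a chamber are $\eps$-close when
\[
|T-\bar T|+T|\vt_1-\bar\vt_1|+|\vt_2-\bar\vt_2|
\]
is small enough. Hence a unit interval of values of $T$ requires
\begin{equation}\label{unit}
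O\big(T\,(1+NT\sup|d\nu/dT|)\big)
\end{equation}
sets. The exponents of the critical circles are $|\La(0)|/u_i$, so the circles of $L$ are all hyperbolic if $dH\notin V$, and none is if $dH\in V$.

Suppose they are hyperbolic. Since $\nu$ is smooth in $\tau$, we have $d\nu/dT=O(T^{-2})$. Summing (\ref{unit}) over $T\le CN$ gives $O(N^2)$. Any other point near $L$ is within $O(e^{-CN/2})$ of a point with $T=CN$, and by Gronwall's lemma follows it up to time $N$ if $C$ is large. So $G_N=O(N^2)$. The argument of \S\ref{lower}, where only the crossing times are now needed, gives $G_N\ge cN^2$.

Suppose they are not. Then $dH=\nu_2(0)\eta_2+O(e^{-T})$, so $d\nu/dT=O(e^{-T/2})$. Summing (\ref{unit}) over $T\le\log^2N$ gives $O(N)$. For larger $T$, the flow is within $o(1)$ of the circle action $\Phi^{t\nu_2(0)\eta_2}$ up to time $N$. So $G_N=O(N)$.

If $\nu$ is constant on a chamber, then $\nu_1=\tau\La$ vanishes. The flow is then a circle action there, and $G_N=O(1)$.

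\step{3. Critical surfaces.}
Passing to a finite covering changes neither the growth of $G_N$ nor equicontinuity. So we may assume that a neighborhood of the surface is $\T^2\times[-x_0,x_0]$, with $f=\pm x^2+\text{const}$. The flow preserves $x$ and a volume, hence an area form on each torus, and it has no fixed point. So it has a global transverse annulus, with coordinates $(\theta,x)$ in which $\Omega=m(x)\,d\theta\wedge dx$. The return map preserves $x$ and $\Omega$, so it is $\theta\mapsto\theta+\nu(x)$. Let $R(\theta,x)$ be the return time, $\bar R(x)$ its mean, and $R_l$ the $l$-th return time.

Along the annulus, $X_{F_2}=a(\theta,x)X_H\pm\frac{2x}{m(x)}\partial_\theta$. Invariance of this field under the flow reads
\[
a(\theta,x)-a(\theta+\nu,x)=\pm\frac{2x}{m(x)}\,\partial_\theta R .
\]
Integrating in $\theta$, we find a smooth $U(\theta,x)$ with zero mean in $\theta$ such that
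\begin{equation}\label{coh}
x\,\big(R_l(\theta,x)-l\bar R(x)\big)=U(\theta+l\nu(x),x)-U(\theta,x).
\end{equation}
Two trajectories issuing from the annulus stay close up to a time of order $N$ if and only if their $x$, $\theta+l\nu$ and $R_l$ are close for $l=O(N)$. There are three cases. In the last two, $U(\cdot,0)\not\equiv0$. Then (\ref{coh}) at $x=0$ shows that $\nu(0)$ is rational, and we replace the return map by a power so that $\nu(0)=0$.

(a) $U(\cdot,0)\equiv0$. Then $U/x$ is smooth, so $\partial_\theta R_l=O(1)$ and $\partial_xR_l=O(N)$. The surface is not sheared, and $G_N=O(N)$.

(b) $\nu'(0)=0$. Then $R(\cdot,0)$ is constant and the surface is not sheared. Since $\nu=O(x^2)$ and $\nu'=O(x)$, (\ref{coh}) gives $\partial_xR_l=O(N)$ and $\partial_\theta R_l=O(\min(1/|x|,N|x|))$. Cutting the $x$-interval into pieces of length of order $1/N$ gives $G_N=O(N\log N)$.

(c) $\nu'(0)\ne0$. Then $R(\theta,0)=\bar R(0)+\nu'(0)\,\partial_\theta U(\theta,0)$ is not constant, and the surface is sheared. Put $\rho(x)=\min(1/|x|,N)$. We have $\partial_\theta R_l=O(\rho)$ and $\partial_xR_l=O(N\rho)$. This follows from (\ref{coh}) for $|x|\ge1/N$, and from the expression of $R_l$ as a Birkhoff sum otherwise. So $G_N=O(N\int\rho^2dx)=O(N^2)$. Conversely, for $i=1,2$ and bounded $y$,
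\[
\frac1NR_{iN}(\theta,y/N)=\int_0^iR(\theta+\nu'(0)yt,0)\,dt+O(1/N).
\]
At $y=0$, the Jacobian of these two integrals in $(\theta,y)$ is $\nu'(0)\,(\partial_\theta R(\theta,0))^2$, which does not vanish identically. Hence $G_N\ge cN^2$.

If the frequencies $(1,\nu)/\bar R$ are constant, then we are in case (a) with $\nu$ and $\bar R$ constant, or in case (b) with $R$ constant. In both, $G_N=O(1)$.

\step{4. Conclusion.}
A hyperbolic periodic trajectory is necessarily a critical circle of a polycycle. So the estimates above give $\hp=2$ in the second case of the theorem, $\hp\le1$ in the others, and $\hp=0$ in the first. Outside the first case, $\hw\ge1$ by Lemma \ref{weak}(b).

It remains to see that $\hw\le1$. The regular set is a countable union of sets with $G_N=O(N)$. A critical surface has $G_N=O(N)$, since $\partial_\theta R_l=O(N)$. Every other singular orbit is a countable union of sets $\{\Phi^sx:|s|\le C\}$, and $G_N=O(1)$ on each of these because the maps $\Phi^s$ commute. Lemma \ref{weak}(a) applies.
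\end{proof}

\section{Splitting and non-integer values}

\begin{thm}\label{split}
For every real $\sigma\ge3$ there is a $C^\infty$ integrable system with three degrees of freedom, all of whose singular points are nondegenerate, and a compact regular energy level on which $\hp(\phi_H)=\sigma$.
\end{thm}

\subsection{Construction}
Put $s=\sigma-3$ and fix an integer $d\ge s+1$. On $\Sigma=\T^2$ consider
\[
K_0=2\cos2\pi\theta_2+\cos2\pi(d+1)\theta_1-1 .
\]
Its zero level is a polycycle with saddles $z_0,\dots,z_d$, and the curves at a small negative level pass near all of them. Choose the area form so that $K_0=xy$ in symplectic coordinates on a small box around each $z_a$. Let $\chi_a$ be cut-off functions equal to $1$ near these boxes, with small disjoint supports.

Let $I$ be the height on $S^2$ and $\theta$ its conjugate angle. On $M=\Sigma\times S^2\times T^*\T$ put
\[
K(z,I)=K_0(z)+\sum_{a=1}^dg_a(I)\chi_a(z),\qquad H=p+K,\qquad F=(H,I,K),
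\]
and let $g_0=0$. The $g_a$ are defined as follows. For each large $R=2^j$, choose $\lfloor R^s\rfloor$ distinct integer vectors $A\in[R,2R]^d$ with $A_1=R$. To each of them assign an interval of length $R^{-s-1}$, all these intervals being disjoint and contained in $|I|<1/2$. On the interval of $A$ put $g_a=e^{-A_a}b$, where $b$ is the function $\exp(-1/(1-t^2))$ of an affine coordinate $t\in(-1,1)$. Elsewhere put $g_a=0$.

The $C^q$ norms of these bumps are summable for each $q$, so the $g_a$ are smooth and $C^2$-small. Each $K(\cdot,I)$ is then a Morse function, equal to $K_0$ near the poles. Hence all singular points of $F$ are nondegenerate. On $\E=\{H=0\}\simeq\Sigma\times S^2\times\T$ the last angle turns uniformly, and
\[
\dot z=X_{K(\cdot,I)}(z),\qquad \dot\theta=\sum_ag_a'(I)\chi_a(z).
\]
A trajectory on the level $K=c$ that visits the box of $z_a$ stays there for a time $T_a+\text{const}$, where $T_a=-\log|c-g_a(I)|$. The time between two boxes is bounded.

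\subsection{Proof of $\hp\ge s+3$}
Fix $R$ and one of its vectors $A$. Take integers $T_0\in[5R,6R]$ and $y,t_0\in[R,2R]$. Put $c=-e^{-T_0}$, and choose $I$ in the interval of $A$ with $b=e^{-y}$. Start in the box of $z_0$, at time $t_0$ before the exit. The trajectory visits all the boxes, and $T_a=A_a+y+O(1)$ for $a\ge1$.

Two such trajectories that stay close during a time $CR$ have the same $t_0$ and the same $T_a$ up to $O(1)$. Since $A_1=R$, they have the same $T_0$, $y$ and $A$ up to $O(1)$. Hence $G_{CR}\ge cR^{s+3}$.

\subsection{Proof of $\hp\le s+3$}
The leaves with $c\ne0$ not small are non-splitting, with $k\le1$. By \S\ref{upper}, they contribute at most $N^{3+o(1)}$. So let $c$ be small, and let $C$ be a large constant.

Parametrize each interval by the arc length $u$ of the curve $(t,\log b(t))$, with $u=0$ at $t=0$. Uniformly over all intervals, $\log b$ and $I$ are Lipschitz in $u$, and $g_a$, $g_a'$ and $\partial_ug_a'$ are $O(e^{-R/2-|u|/2})$. By Gronwall's lemma, the trajectories with $R>CN$, or $|u|>CN$, or $I$ outside the intervals, follow trajectories of the system with all $g_a=0$ up to time $N$. These contribute $N^{2+o(1)}$, by Theorem \ref{main}. There remain $O(N^s\log N)$ intervals. It suffices to show that each of them contributes $O(N^3\log N)$, uniformly.

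Moving the initial point by $O(e^{-CN/2})$, we may assume that all $T_a\le CN$. Fix the cyclic itinerary of the level curve through the boxes, the visited saddle $z_{a_0}$ for which $T=T_{a_0}$ is largest, and the sign of $c-g_{a_0}$. There are boundedly many choices. For a visited saddle $z_a$,
\[
c-g_a=\pm e^{-T}+(g_{a_0}-g_a).
\]
Both terms are at most $2|c-g_a|$ in absolute value, and the second is a constant multiple of $b$. Hence, between two such curves with nearby $(T,u)$, each $T_a$ changes by $O(|\Delta T|+|\Delta u|)$. So do the times between boxes. Inside a box, the position is a Lipschitz function of $T_a$ and of the time since entry.

A time $O(N)$ contains $O(N/T)$ passages. So two trajectories that enter the box of $z_{a_0}$ together, with the same angles, remain at a distance
\[
O\Big(\frac NT\big(|\Delta T|+|\Delta u|\big)+Ne^{-|u|/2}|\Delta u|\Big).
\]
The last term comes from the variation of $g_a'$ in the equation for $\theta$.

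It therefore suffices to know $T$ and $u$ up to a small multiple of $T/N$, to know $u$ up to a small multiple of $1/N$ when $|u|\le2\log N$, and to know the initial phase and angles up to a small constant. For each dyadic range of $T$, this gives $O(N)$ values of $T$, $O(N^2/T+N\log N)$ values of $u$, and $O(T)$ phases. Summing over the dyadic ranges of $T\le CN$ gives $O(N^3\log N)$. This proves Theorem \ref{split}. \qed

\end{document}
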